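\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Two-Layer Muckenhoupt Characterization
on Infinite Rooted $k$-Ary Trees
\footnotetext{2020 \emph{Mathematics Subject Classification}.
Primary 42B25; Secondary 05C05, 46E30.
\endgraf\emph{Key words and phrases}. maximal operator, rooted tree,
two-layer weight, hole filling, hyperbolic graph.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract}\quad
Let $M$ denote the centered Hardy--Littlewood maximal operator on the rooted
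tree in which each vertex has $k\ge2$ children. Yang, Yuan, and Zhang showed
that the boundedness of $M$ on $L^p(w)$ is equivalent both to a two-layer
Muckenhoupt condition and to the exponential decay of the spherical averages,
and that it never holds when $p\le\frac12$. We give a short, self-contained
proof of this theorem. It rests on one lemma, obtained by testing $M$ on the
shells around an arbitrary finite set. The lemma uses only an upper bound for
the size of balls, and it takes the place of the directional operators, their
semigroup laws, and the operator norm formulae of the original argument.
As an application, we characterize the admissible weights on hyperbolic graphs
of purely exponential growth.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}\label{sec:intro}

On $\mathbb R^n$, and for $p\in(1,\infty)$, a theorem of Muckenhoupt \cite{m72}
identifies the weights $w$ for which the Hardy--Littlewood maximal operator is
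bounded on $L^p(w)$: they are the $A_p$ weights. On a branching tree the volume
of balls grows exponentially, and the answer has a different form.

Let us recall what is known there. The unweighted weak type $(1,1)$ inequality
follows from work of Rochberg and Taibleson \cite{rt91}, and other proofs are
due to Cowling et al.\ \cite{cms10} and to Naor and Tao \cite{nt10}.
Ombrosi et al.\ \cite{ors21} studied Fefferman--Stein inequalities. Ombrosi and
Rivera-R\'{\i}os \cite{or22} gave sufficient conditions for weighted $L^p$
bounds and showed that the $A_p$ condition on balls is not necessary.
A complete characterization was found by Yang, Yuan, and Zhang \cite{yyz26},
and Rana \cite{r26} then adapted their method to real hyperbolic spaces.
Our aim is a simpler proof of the main theorem of \cite{yyz26}.

To state it, fix an integer $k\ge2$ and let $T$ be the tree with root $o$ in
which each vertex has $k$ children. We write $d$ for the path distance,
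$|E|$ for the cardinality of $E\subset T$, and $\mathbb Z_+:=\{0,1,2,\dots\}$.
For $x\in T$ and $r\in\mathbb Z_+$, let $B(x,r)$ and $S(x,r)$ be the closed
ball and the sphere of center $x$ and radius $r$. The \emph{layer}
$D_r(x)\subset S(x,r)$ consists of the $k^r$ descendants of $x$ lying $r$
generations below it. Since a vertex has at most $k+1$ neighbors,
\begin{equation}\label{eq:volume}
k^r\le|S(x,r)|\le|B(x,r)|\le1+(k+1)\frac{k^r-1}{k-1}\le3k^r.
\end{equation}
For a function $f$ on $T$, put $f(E):=\sum_{y\in E}f(y)$ and
\[
Mf(x):=\sup_{r\in\mathbb Z_+}\frac{|f|(B(x,r))}{|B(x,r)|},\qquad
A_r^\circ f(x):=\frac{|f|(S(x,r))}{|S(x,r)|}.
\]
A \emph{weight} is a function $w:T\to(0,\infty)$, and
$\|f\|_{L^p(w)}^p:=\sum_{x\in T}|f(x)|^pw(x)$ for $p\in(0,\infty)$.

\begin{definition}[{\cite[Definition 1.1]{yyz26}}]\label{def:class}
Let $p\in(0,\infty)$ and let $w$ be a weight. For a nonempty finite set
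$E\subset T$, put
\[
\Phi(E):=
\begin{cases}
\displaystyle\Big[\sum_{y\in E}w(y)^{-\frac1{p-1}}\Big]^{p-1}
&\text{if }p\in(1,\infty),\\[3mm]
\displaystyle\max_{y\in E}w(y)^{-1}&\text{if }p\in(0,1].
\end{cases}
\]
The weight $w$ belongs to the \emph{two-layer Muckenhoupt class}
$\mathscr A_p$ if, for some $\varepsilon\in(0,\infty)$,
\[
[w]_{\mathscr A_{p,\varepsilon}}:=\sup_{x\in T}\,\sup_{j,m\in\mathbb Z_+}
\frac{w(D_j(x))\,\Phi(D_m(x))}{k^{(p-\varepsilon)(j+m)}}<\infty.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{yyz26}}]\label{thm:main}
Let $w$ be a weight on $T$.
\begin{itemize}
\item[\rm(I)] For $p\in(\frac12,\infty)$, each of the following conditions
implies the other two.
\begin{itemize}
\item[\rm(i)] $M$ is bounded on $L^p(w)$.
\item[\rm(ii)] $w\in\mathscr A_p$.
\item[\rm(iii)] For some $C,\varepsilon\in(0,\infty)$, one has
$\|A_r^\circ f\|_{L^p(w)}\le Ck^{-\varepsilon r}\|f\|_{L^p(w)}$
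for all $r\in\mathbb Z_+$ and $f\in L^p(w)$.
\end{itemize}
\item[\rm(II)] For $p\in(0,\frac12]$, $M$ is unbounded on $L^p(w)$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[\rm(i)] The difficulty lies in (i) $\Longrightarrow$ (ii), where an
exponential gain has to be extracted from mere boundedness. Our idea is to
extend a function $f$ from a set $E$ to all of $T$, by assigning to $x$ the
mass of $f$ at the points of $E$ nearest to $x$, divided by $k^{d(x,E)}$.
Beyond any shell $\{x:d(x,E)=t\}$, this extension is dominated by the maximal
function of its own restriction to the shell, and this forces it to decay
exponentially. Taking for $E$ a point and then a layer gives two inequalities
whose product is the two-layer condition.

\item[\rm(ii)] The proof in \cite{yyz26} introduces descendant averages $P_m$
and ancestor averages $Q_j$. It splits $f$ into generations to get a
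summability estimate for each family, applies the two semigroup laws to get
decay, and computes the norms of the compositions $Q_jP_m$. It also uses the
comparison of $M$ with the spherical maximal operator from \cite{ors21}.
The proof in \cite{r26} follows the same scheme, with substitutes for the
semigroup laws. We need none of these steps, and our decay estimate does not
involve the root.

\item[\rm(iii)] The following ingredients are not new. The recursion for
tails that ends the proof of Lemma \ref{lem:key} is the one in
\cite[Lemma 3.3]{yyz26}. It is familiar from Datko's stability theorem
\cite{d70} and from Widman's hole filling \cite{w71}. For our two choices of
$E$, the extension agrees on suitable layers with the functions $Q_jf$ and
$P_mf$ of \cite{yyz26}. Our proofs of (ii) $\Longrightarrow$ (iii)
$\Longrightarrow$ (i) and of (II) are condensed forms of those in
\cite{yyz26}, and the device of cutting a path at its highest vertex already
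appears in \cite{rt91,nt10}.
\end{itemize}
\end{remark}

Section \ref{sec:decay} contains the decay lemma, and Section \ref{sec:proof}
deduces Theorem \ref{thm:main} from it. These two sections quote no result
other than H\"older's inequality. Section \ref{sec:application}, which is not
needed for Theorem \ref{thm:main}, applies the same argument to hyperbolic
graphs.

As for conventions, $\mathbf 1_E$ is the indicator of $E$,
$d(x,E):=\min_{y\in E}d(x,y)$, and $\|M\|$ is the norm of $M$ on $L^p(w)$.
We write $A\lesssim B$ when $A\le CB$ with $C$ independent of the vertices,
radii, and functions involved. Since $Mf$ and $A_r^\circ f$ depend only on
$|f|$, all functions below are non-negative.

\section{Exponential Decay Away from a Set}\label{sec:decay}

Suppose that $M$ is bounded on $L^p(w)$. Because $Mf\ge f$, we have
$\|M\|\ge1$, so we may define $K\in(1,\infty)$ and $\varepsilon\in(0,\infty)$ by
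\begin{equation}\label{eq:constants}
K:=(3\|M\|)^p\quad\text{and}\quad k^{-\varepsilon}=1-\frac1K.
\end{equation}

\begin{lemma}\label{lem:key}
Let $p\in(0,\infty)$, let $M$ be bounded on $L^p(w)$, and let $K$ and
$\varepsilon$ be as in \eqref{eq:constants}. If $E\subset T$ is finite and
nonempty and $f\ge0$ vanishes outside $E$, then, for any $r\in\mathbb Z_+$,
\begin{equation}\label{eq:key}
\sum_{x:\,d(x,E)=r}[f(B(x,r))]^pw(x)
\le Kk^{(p-\varepsilon)r}\|f\|_{L^p(w)}^p.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in T$ and $t\in\mathbb Z_+$, let
\[
g(x):=k^{-d(x,E)}f\big(B(x,d(x,E))\big),\qquad
E_t:=\{z\in T:d(z,E)=t\},\qquad g_t:=g\mathbf 1_{E_t}.
\]
Each $g_t$ has finite support, and $g_0=f$. We claim that
\begin{equation}\label{eq:domination}
g(x)\le3Mg_t(x)\quad\text{whenever }d(x,E)\ge t.
\end{equation}
Indeed, let $s:=d(x,E)\ge t$. Any $y\in E\cap B(x,s)$ is at distance exactly
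$s$ from $x$, so a shortest path from $x$ to $y$ contains a vertex $z$ with
$d(x,z)=s-t$ and $d(z,y)=t$. Then $d(z,E)\le t$ because $y\in E$, and
$d(z,E)\ge s-d(x,z)=t$. Thus the balls $B(z,t)$ with $z\in E_t\cap B(x,s-t)$
cover $E\cap B(x,s)$. By this and the upper bound in \eqref{eq:volume},
\[
k^sg(x)=f(B(x,s))\le\sum_{z\in E_t\cap B(x,s-t)}f(B(z,t))
=k^tg_t(B(x,s-t))\le3k^sMg_t(x),
\]
which proves the claim.

From \eqref{eq:domination} and the boundedness of $M$, we get
\[
I_t:=\sum_{x:\,d(x,E)\ge t}[g(x)]^pw(x)\le K\|g_t\|_{L^p(w)}^p.
\]
In particular, $I_0\le K\|f\|_{L^p(w)}^p<\infty$. Since
$\|g_t\|_{L^p(w)}^p=I_t-I_{t+1}$, the same inequality says that
$I_{t+1}\le(1-\frac1K)I_t=k^{-\varepsilon}I_t$. Hence
\[
\|g_r\|_{L^p(w)}^p\le I_r\le k^{-\varepsilon r}I_0
\le Kk^{-\varepsilon r}\|f\|_{L^p(w)}^p.
\]
Multiplying by $k^{pr}$ gives \eqref{eq:key} and finishes the proof of
Lemma \ref{lem:key}.
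\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

All we need to know about $\Phi(E)$ is that it is the best constant in
\begin{equation}\label{eq:holder}
[f(E)]^p\le\Phi(E)\|f\mathbf 1_E\|_{L^p(w)}^p,\qquad f\ge0.
\end{equation}
For $p\in(1,\infty)$ this is H\"older's inequality, with equality for
$f=w^{-\frac1{p-1}}\mathbf 1_E$. For $p\in(0,1]$ it follows from
$[f(E)]^p\le\sum_{y\in E}[f(y)]^p$, with equality for the indicator of a point
at which $w|_E$ is smallest.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that (i), (ii), and (iii) are equivalent for every $p\in(0,\infty)$,
and then deduce (II).

\smallskip
(i) $\Longrightarrow$ (ii). Fix $x\in T$ and $j,m\in\mathbb Z_+$.
Lemma \ref{lem:key} with $E=\{x\}$, $f=\mathbf 1_{\{x\}}$, and $r=j$ gives
\[
w(S(x,j))\le Kk^{(p-\varepsilon)j}w(x).
\]
Next, let $E$ be a nonempty subset of $S(x,m)$, so that $d(x,E)=m$. Apply
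Lemma \ref{lem:key} with $r=m$ to a function $f$ giving equality in
\eqref{eq:holder}, as described above, and keep only the term of
\eqref{eq:key} indexed by $x$. This gives
\[
w(x)\Phi(E)\le Kk^{(p-\varepsilon)m}.
\]
The product of the last two inequalities is
\begin{equation}\label{eq:product}
w(S(x,j))\,\Phi(E)\le K^2k^{(p-\varepsilon)(j+m)}.
\end{equation}
Since $D_j(x)\subset S(x,j)$, the choice $E=D_m(x)$ yields
$[w]_{\mathscr A_{p,\varepsilon}}\le K^2$.

\smallskip
(ii) $\Longrightarrow$ (iii). Let $[w]_{\mathscr A_{p,\varepsilon}}<\infty$.
If $d(x,y)=r$ and $z$ is the highest vertex on the path from $x$ to $y$, then
$x\in D_j(z)$ and $y\in D_m(z)$ with $j+m=r$. Therefore
\begin{equation}\label{eq:split}
f(S(x,r))\le\sum_{j+m=r}\,\sum_{z\in T}\mathbf 1_{D_j(z)}(x)\,f(D_m(z)).
\end{equation}
For fixed $j$, the layers $\{D_j(z)\}_{z\in T}$ are pairwise disjoint, so at
most $r+1$ terms on the right are nonzero. We use
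$(a_0+\dots+a_r)^p\le(r+1)^p(a_0^p+\dots+a_r^p)$, then \eqref{eq:holder}, and
then the disjointness once more, to obtain
\begin{align}\label{eq:sum}
\sum_{x\in T}[f(S(x,r))]^pw(x)
&\le(r+1)^p\sum_{j+m=r}\,\sum_{z\in T}w(D_j(z))[f(D_m(z))]^p\nonumber\\
&\le(r+1)^p[w]_{\mathscr A_{p,\varepsilon}}k^{(p-\varepsilon)r}
\sum_{m=0}^r\sum_{z\in T}\|f\mathbf 1_{D_m(z)}\|_{L^p(w)}^p\nonumber\\
&\le(r+1)^{p+1}[w]_{\mathscr A_{p,\varepsilon}}k^{(p-\varepsilon)r}
\|f\|_{L^p(w)}^p.
\end{align}
As $|S(x,r)|\ge k^r$ and $(r+1)^{p+1}\lesssim k^{\varepsilon r/2}$,
condition (iii) holds with exponent $\frac{\varepsilon}{2p}$.

\smallskip
(iii) $\Longrightarrow$ (i). An average over a ball is a convex combination of
averages over concentric spheres. Hence
$(Mf)^p\le\sup_r(A_r^\circ f)^p\le\sum_r(A_r^\circ f)^p$, and
\[
\|Mf\|_{L^p(w)}^p\le C^p\sum_{r\in\mathbb Z_+}k^{-\varepsilon pr}
\|f\|_{L^p(w)}^p\lesssim\|f\|_{L^p(w)}^p.
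\]

\smallskip
It remains to prove (II). If $p\in(0,1]$ and $M$ is bounded on $L^p(w)$, then
(ii) provides $\varepsilon\in(0,\infty)$ such that, for all $n\in\mathbb Z_+$,
\[
k^n=|D_n(o)|\le w(D_n(o))\max_{y\in D_n(o)}w(y)^{-1}
\lesssim k^{2(p-\varepsilon)n}.
\]
Thus $p\ge\frac12+\varepsilon>\frac12$, and Theorem \ref{thm:main} is proved.
\end{proof}

\begin{remark}
Summing \eqref{eq:sum} over $r$, after division by $k^{pr}$, gives
\[
\|M\|^p\le[w]_{\mathscr A_{p,\varepsilon}}
\sum_{r\in\mathbb Z_+}(r+1)^{p+1}2^{-\varepsilon r}.
\]
This recovers the upper bound in \cite[Corollary 1.5]{yyz26}, with a constant
independent of $k$.
\end{remark}

\section{An Application to Hyperbolic Graphs}\label{sec:application}

Since the proof above uses no semigroup law, it extends with little change to
graphs that are not trees. Let $X$ be a connected graph, with $d$, $B(x,r)$,
$S(x,r)$, $M$, and $\Phi$ defined as on $T$. Assume that there are real numbers
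$k,c\in(1,\infty)$ and an integer $\delta\ge0$ with the following properties.
\begin{itemize}
\item[\rm(a)] $c^{-1}k^r\le|B(x,r)|\le ck^r$ for all $x\in X$ and
$r\in\mathbb Z_+$.
\item[\rm(b)] If three vertices are joined pairwise by shortest paths, then
each vertex on one path is within distance $\delta$ of the union of the other two.
\end{itemize}
By (a), all spheres are finite and nonempty. Examples are $T$ itself, the
homogeneous trees of degree at least $3$, and the Cayley graphs of
non-elementary hyperbolic groups with respect to finite generating sets, for
which (a) is a theorem of Coornaert \cite{c93}. For unweighted estimates on
Gromov hyperbolic spaces, see \cite{cms25}.

\begin{theorem}\label{thm:graph}
Let $X$ be as above, $p\in(0,\infty)$, and $w$ a weight on $X$. Then $M$ is
bounded on $L^p(w)$ if and only if there exists $\varepsilon\in(0,\infty)$ such
that, for any $x\in X$ and $j,m\in\mathbb Z_+$,
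\begin{equation}\label{eq:spheres}
w(S(x,j))\,\Phi(S(x,m))\lesssim k^{(p-\varepsilon)(j+m)}.
\end{equation}
\end{theorem}

\begin{proof}
The proofs of Lemma \ref{lem:key} and of \eqref{eq:product} apply word for word
on $X$, with $c$ in place of $3$. Taking $E=S(x,m)$ in \eqref{eq:product}
proves the necessity.

For the sufficiency, fix $o\in X$ and, for each $y\in X$, a shortest path
$\gamma_y$ from $o$ to $y$. Define
\[
D_m(z):=\{y\in S(z,m):d(z,\gamma_y)\le\delta+1\}.
\]
If $y\in D_m(z)$, then $z$ is within distance $\delta+1$ of a vertex
$u\in\gamma_y$ with $|d(u,y)-m|\le\delta+1$. So, for fixed $m$, each $y$ lies in
at most $N:=(2\delta+3)ck^{\delta+1}$ of the sets $D_m(z)$.

Let $d(x,y)=r$. On a shortest path from $x$ to $y$, let $z$ be the last vertex
within distance $\delta$ of $\gamma_x$. Either $z=y$ or, by (b), the next
vertex is within distance $\delta$ of $\gamma_y$. In both cases $x\in D_j(z)$
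and $y\in D_m(z)$ with $j+m=r$. Hence \eqref{eq:split} holds on $X$, with at
most $N(r+1)$ nonzero terms. By \eqref{eq:holder},
$[f(D_m(z))]^p\le\Phi(S(z,m))\|f\mathbf 1_{D_m(z)}\|_{L^p(w)}^p$. Using
\eqref{eq:spheres}, and overlap at most $N$ instead of disjointness, the
computation \eqref{eq:sum} now gives
\[
\sum_{x\in X}[k^{-r}f(S(x,r))]^pw(x)
\lesssim(r+1)^{p+1}k^{-\varepsilon r}\|f\|_{L^p(w)}^p.
\]
Finally, the lower bound in (a) and $\sum_{s=0}^rk^s\lesssim k^r$ show that
$Mf(x)\lesssim\sup_rk^{-r}f(S(x,r))$. Summing the last display over $r$
therefore proves that $M$ is bounded on $L^p(w)$.
\end{proof}

\end{document}
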